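\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\bs a}\newcommand{\bb}{\bs b}\newcommand{\bd}{\bs d}
\newcommand{\be}{\bs e}\newcommand{\bq}{\bs q}\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}\newcommand{\bw}{\bs w}\newcommand{\bx}{\bs x}
\newcommand{\by}{\bs y}\newcommand{\bz}{\bs z}\newcommand{\one}{\bs 1}
\newcommand{\bsig}{\bs\sigma}\newcommand{\bzeta}{\bs\zeta}
\newcommand{\mC}{\mathcal C}\newcommand{\mJ}{\mathcal J}\newcommand{\mK}{\mathcal K}
\newcommand{\mS}{\mathcal S}\newcommand{\mF}{\mathcal F}\newcommand{\mQ}{\mathcal Q}
\DeclareMathOperator{\sgn}{sgn}
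\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[On the length of the LASSO path]{On the length of the LASSO path\\ in sparse data recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the linear segments of the LASSO path, that is, the steps of the homotopy method, in the recovery of $k$-sparse data from $m$ exact observations. Under the Restricted Isometry Property (RIP) with constant $\delta$, every minimizer on the path is known to be $O(k)$-sparse. We prove that the path can nevertheless be exponentially long, and that its worst-case length is $2^{\Theta(\delta^2k)}$ up to a power of $k$. Long paths also occur for typical matrices. If $N$ is polynomial in $k$, a Gaussian matrix with $m\sim k\log(eN/k)$ rows has, with high probability, a $k$-sparse vector whose path has $\exp(k^{\Omega(1)})$ segments. A polynomial bound for all $k$-sparse data sets in only at $m\sim k^2$, up to logarithms. On the other hand, for every RIP matrix, slightly randomized weights in the $\ell_1$-norm bring the length down to $O(k^{3/2})$.
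\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Compressed sensing began with the discovery, by Cand\`es, Romberg and Tao \cite{CRT} and by Donoho \cite{Don}, that a single random matrix $A\in\R^{m\times N}$ with $m\sim k\log(eN/k)$ rows allows the recovery of \emph{every} $k$-sparse $\bx_*$ by Basis Pursuit,\footnote{We write $|\cdot|_p$ for the $\ell_p$-norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\one$ for the all-ones vector, and $a_+=\max\{a,0\}$.}
\[
\bx_*=\argmin_{\bx\in\R^N}\big\{|\bx|_1 \ \big|\ A\bx=\by\big\},\qquad \by=A\bx_* .
\]
The classical exact solver for this problem is the homotopy method \cite{OPT}, also known as the LASSO variant of LARS \cite{EHJT}. It follows the LASSO minimizers \cite{Tib}
\begin{equation}\label{eq:lasso}
\bx_\lambda:=\argmin_{\bx\in\R^N}\Big\{\lambda|\bx|_1+\frac12|\by-A\bx|_2^2\Big\}
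\end{equation}
from $\lambda_\infty=|A^\top\by|_\infty$ down to $\lambda=0$. The path $\lambda\mapsto\bx_\lambda$ is piecewise affine, and the method spends one step on each segment.

Two quantities govern the cost: the size of the linear system solved in a step, which is the sparsity of $\bx_\lambda$, and the number of steps. Foucart, Tadmor and Zhong \cite{FTZ} proved that the first is $O(k)$ under the Restricted Isometry Property (RIP); see also \cite{Fou}. This paper concerns the second, and there are good reasons to expect it to be small as well. Donoho and Tsaig \cite{DT} proved that $k$ steps suffice when
\begin{equation}\label{eq:DT}
k<\frac12\Big(1+\frac1\mu\Big),
\end{equation}
where $\mu=\max_{i\ne j}|\langle\ba_i,\ba_j\rangle|$ is the coherence of the $\ell_2$-normalized columns of $A$. They observed the same behavior on random instances with $m\gtrsim k\log N$. Moreover, the closely related Orthogonal Matching Pursuit recovers every $k$-sparse vector in $O(k)$ steps under the RIP \cite{Zha,CDD}. We show that no such guarantee, not even a polynomial one, holds for the homotopy method.

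\subsection{Statement of main results}
Throughout, $\by=A\bx_*$ with $\bx_*\neq\bs0$. For all matrices considered below the minimizer \eqref{eq:lasso} is unique. The \emph{length} of the path, $L(A,\bx_*)$, is the number of maximal subintervals of $(0,\lambda_\infty)$ on which it is affine. We write $\delta_k(A)$ for the restricted isometry constant, see \eqref{eq:RIP}, and set
\[
L_k(A):=\max\big\{L(A,\bx_*)\ :\ \bx_*\ \text{is $k$-sparse}\big\}.
\]

\begin{theorem}[{\bf Main result}]\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item {\bf (RIP matrices)}. There is an absolute constant $C$ such that for all $k\ge1$ and $0<\delta\le1/4$,
\[
\tfrac14\,2^{\delta^2k/4}\ \le\ \sup\big\{L_k(A):\ \delta_{4k}(A)\le\delta\big\}\ \le\ Ck^4\,2^{140\,\delta^2k}.
\]
The supremum is over matrices of all sizes.

\item {\bf (Incoherent matrices)}. Let $0<\mu<1$, and let $n$ be the first integer larger than $\frac12(1+1/\mu)$. For every $\ell\ge1$ there is a matrix with normalized columns and coherence at most $\mu$ such that $L_{n+2\ell}(A)\ge2^{\ell-1}$.

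\item {\bf (Gaussian matrices)}. For every $\varepsilon>0$ there are $c,C>0$ with the following property. If $A\in\R^{m\times N}$ has independent standard Gaussian entries, $N\ge2$ and $Ck\log N\le m\le N$, then with probability at least $1-\varepsilon$,
\[
\tfrac14\,2^{c\Lambda}\ \le\ L_k(A)\ \le\ Ck^4N^{Ck^2/m},\qquad
\Lambda:=\min\Big\{\frac{k}{\sqrt m},\ k^{1/3},\ N^{1/6}\Big\}.
\]

\item {\bf (Random weights)}. Let $\delta_{4k}(A)\le1/4$ and let $\bx_*$ be $k$-sparse. Replace $|\bx|_1$ in \eqref{eq:lasso} by $\sum_i\omega_i|x_i|$, where $\omega_i=1+X_i/500$ and the $X_i$ are independent standard exponential variables. With probability at least $0.95$, the weighted path is unique, tends to $\bx_*$ as $\lambda\to0$, and has at most $Ck^{3/2}$ segments, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Several comments are in order. By (i), the RIP guarantees a polynomial number of steps exactly when $\delta^2=O(\log k/k)$. For $N\ge30m$ this forces $m\gtrsim k^2/\log k$ \cite[Theorem 6.8]{FR}. By (ii), the $k$-step theorem breaks down abruptly: past the threshold \eqref{eq:DT}, every two additional non-zero entries double the lower bound.

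Part (iii) shows that the quadratic bottleneck is present in Gaussian matrices themselves. Suppose that $N$ is polynomial in $k$. Then $L_k(A)$ is polynomial for $m\gtrsim k^2$ and superpolynomial for $m=o(k^2/\log^2k)$. At the optimal size $m\sim k\log(eN/k)$ we apply (iii) with $k$ decreased, if necessary, to $m/(C\log N)$. This gives $L_k(A)\ge\exp(ck^{1/6})$ for large $k$, even when $k$, $m$ and $N$ are proportional, and $L_k(A)\ge\exp(ck^{1/3})$ when $N\ge k^2$. We do not determine the true exponent of $k$ in these two bounds. Part (iv) is a remedy. The weights are drawn by the decoder after it receives $\by$, so it applies to every input.

The closest earlier lower bound is due to Mairal and Yu \cite{MY}, who found a path with $(3^N+1)/2$ segments, in analogy with the Klee--Minty cube \cite{KM}. Their matrix is specially built, has columns of vastly different lengths, and is far from the RIP regime. The effect of normalizing the columns is studied in \cite{DG}. We know of no earlier superpolynomial lower bound under the RIP, or for a random matrix. In the other direction, Li and Singer \cite{LS} and Sharma \cite[Theorem 5.9]{Sha} proved polynomial bounds for Gaussian perturbations of a matrix with $m\ge N$. There $\by$ is fixed before the matrix is drawn. In (iii), as in the uniform theory of sparse recovery, $\bx_*$ may depend on $A$.

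The reason for the exponent $\delta^2k$ is the following. If $A$ is orthogonal, each inactive column approaches the active set at unit speed as $\lambda$ decreases. Under the RIP, the active columns can change the vector of speeds by about $\delta\sqrt k$ in the $\ell_2$-norm. This is enough to bring about $\delta^2k$ columns to a standstill, and then arbitrarily weak correlations among them make the path oscillate (section \ref{sec:long}). In section \ref{sec:gauss} we find such a configuration inside a Gaussian matrix, using only the freedom to choose the active columns and their signs. The upper bounds are proved in section \ref{sec:upper}.

\section{The LASSO path and the Restricted Isometry Property}\label{sec:prelim}

\noindent{\bf Optimality of the minimizer}. In this section we allow a weighted penalty $\sum_i\omega_i|x_i|$ with $\omega_i\ge1$. Elsewhere $\omega_i=1$, except in section \ref{sec:weights}. We use the re-scaled variables
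\[
t:=1/\lambda,\qquad \bu:=t\bx_\lambda,\qquad \be:=t\bx_*-\bu,\qquad \bz:=A\be=\frac{\by-A\bx_\lambda}{\lambda},\qquad \bs\nu:=A^\top\bz,
\]
and a dot denotes $d/dt$. Minimizers are characterized by
\begin{equation}\label{eq:KKT}
|\nu_i|\le\omega_i\ \text{ for all } i,\qquad \nu_i=\omega_i\sgn(u_i)\ \text{ whenever } u_i\ne0 .
\end{equation}
The re-scaled residual $\bz$ is the Euclidean projection of $t\by$ onto the polyhedron defined by $|\langle\ba_i,\cdot\rangle|\le\omega_i$, $1\le i\le N$. When the minimizers are unique, the path is continuous, and the parameters with a given sign pattern $\sgn(\bx_\lambda)\in\{-1,0,1\}^N$ form an interval on which it is affine; see \cite[\S2]{MY}. Note that $\bx_\lambda$ is affine in $\lambda$ exactly where $\bu$ is affine in $t$.

Let $A_\mS$ consist of the columns indexed by $\mS$, and let $P_\mS$ be the orthogonal projection onto their span. On a segment with support $\mS$, condition \eqref{eq:KKT} keeps $P_\mS\bz$ constant, while $(I-P_\mS)\bz=t(I-P_\mS)\by$. Hence
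\begin{equation}\label{eq:zdot}
\dot\bz=(I-P_\mS)\by,\qquad \langle\bz,\dot\bz\rangle=t|\dot\bz|_2^2,\qquad t|\dot\bz|_2\le|\bz|_2 .
\end{equation}

\smallskip\noindent{\bf Restricted Isometry Property}. The constant $\delta_k(A)$ is the smallest $\delta$ such that
\begin{equation}\label{eq:RIP}
(1-\delta)|\bx|_2^2\le|A\bx|_2^2\le(1+\delta)|\bx|_2^2\qquad\text{for all $k$-sparse }\bx .
\end{equation}
Thus the Gram matrix of any $k$ columns has its spectrum in $[1-\delta,1+\delta]$, and so do its Schur complements. If $A$ has independent standard Gaussian entries and $m\ge C_\varepsilon k\log N$, then by \cite[Theorem 9.2]{FR}, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:gaussRIP}
\delta_{4k}(A/\sqrt m)^2\le C_\varepsilon\frac{k\log N}{m}.
\end{equation}

\smallskip\noindent{\bf Robust Null Space Property}. If $\delta_{2k}(A)\le\delta<4/\sqrt{41}$, then for all $\bv$ and all $|\mK|\le k$,
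\begin{equation}\label{eq:RNSP}
|\bv_\mK|_2\le\frac{\rho}{\sqrt k}|\bv_{\mK^c}|_1+\beta|A\bv|_2,\qquad
(\rho,\beta)=\frac{(\delta,\sqrt{1+\delta})}{\sqrt{1-\delta^2}-\delta/4},
\end{equation}
see \cite[Theorem 6.13]{FR}. For $\delta=1/4$ we have $\rho<0.28$ and $\beta<1.235$. The next lemma is the sparsity theorem of \cite{FTZ} for exact observations. We repeat the argument to accommodate the weights.

\begin{lemma}[{\bf Sparsity along the path}]\label{lem:sparse}
Let $\delta_{4k}(A)\le1/4$, let $\mK=\supp(\bx_*)$ have size at most $k$, and let $|\bs\omega_\mK|_2\le1.02\sqrt k$. Then for every $t>0$ we have $|\bz|_2^2<1.6k$, and fewer than $2k$ indices satisfy $|\nu_i|\ge1$. The minimizer is unique and $2k$-sparse, and it tends to $\bx_*$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:KKT} and \eqref{eq:RNSP},
\[
|\bz|_2^2=\langle\be,\bs\nu\rangle\le1.02\sqrt k\,|\be_\mK|_2-|\be_{\mK^c}|_1\le1.02\,\beta\sqrt k\,|\bz|_2,
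\]
which gives the first claim. If $|\nu_i|\ge1$ on a set $\mQ$ of size $2k$, then $2k\le|A_\mQ^\top\bz|_2^2\le\frac54|\bz|_2^2<2k$, which is absurd. All minimizers are therefore $2k$-sparse. They have the same image under $A$, so they coincide by the RIP. Finally $\be$ is $3k$-sparse, and so $|\bx_\lambda-\bx_*|_2=\lambda|\be|_2\le2\lambda\sqrt k$.
\end{proof}

\begin{lemma}[{\bf The re-scaled residual: its arc length}]\label{lem:arc}
Under the assumptions of lemma \ref{lem:sparse}, $\int_0^\infty|\dot\bz|_2\,dt\le3k$.
\end{lemma}

\begin{proof}
By \eqref{eq:zdot}, the times at which $t|\dot\bz|_2\ge1$ contribute at most $\int t|\dot\bz|_2^2\,dt\le\frac12\sup|\bz|_2^2\le0.8k$. At the remaining times, each $i$ outside the current support $\mS$ has $t|x_{*i}|=t|\dot e_i|\le\sqrt{4/3}\,t|\dot\bz|_2<\sqrt{4/3}$, and therefore
\[
|\dot\bz|_2\le\sum_{i\notin\mS}|x_{*i}|\,|\ba_i|_2\le\sqrt{5/4}\sum_{i\in\mK}|x_{*i}|\,\mathbf 1\big\{t|x_{*i}|<\sqrt{4/3}\big\}.
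\]
The right-hand side integrates to at most $\sqrt{5/3}\,k$.
\end{proof}

\section{On exponentially long LASSO paths}\label{sec:long}

\subsection{A local model of the path}
Let $\mC$ and $\mJ$ be disjoint index sets such that $A_{\mC\cup\mJ}$ has full column rank, and let $\bsig\in\{\pm1\}^\mC$. The columns in $\mC$ will stay active with signs $\bsig$, while those in $\mJ$ enter and leave. Define
\begin{equation}\label{eq:Md}
M=M_\mC:=A_\mJ^\top(I-P_\mC)A_\mJ,\qquad \bz_\mC:=A_\mC(A_\mC^\top A_\mC)^{-1}\bsig,\qquad \bd:=\one-A_\mJ^\top\bz_\mC .
\end{equation}
The vector $\bd$ lists the speeds mentioned in the introduction. Let $\bz_0$ be the vector in the range of $A_{\mC\cup\mJ}$ with $A_\mC^\top\bz_0=\bsig$ and $A_\mJ^\top\bz_0=\one$. The remaining columns will stay inactive provided that
\begin{equation}\label{eq:inactive}
|\langle\ba_i,\bz_0\rangle|<1\qquad\text{for all } i\notin\mC\cup\mJ .
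\end{equation}
For $\bq\in\R^\mJ$, consider the quadratic program
\begin{equation}\label{eq:QP}
\bw(\tau):=\argmin_{\bw\ge0}\Big\{\frac12\langle M\bw,\bw\rangle-\langle\bq+\tau\bd,\bw\rangle\Big\}.
\end{equation}

\begin{lemma}[{\bf Localization}]\label{lem:local}
Assume \eqref{eq:inactive}. For every $\bq$ and every $\tau_1>0$ there are $\epsilon>0$ and $\bx_*$, supported in $\mC\cup\mJ$, with the following property. For $0\le\tau\le\tau_1$, problem \eqref{eq:lasso} with $\lambda=1-\epsilon\tau$ has a minimizer whose restriction to $\mJ$ is $\epsilon\bw(\tau)$.
\end{lemma}

\begin{proof}
Put $\tilde A=(I-P_\mC)A_\mJ$, and define $\bx_*$ by $A\bx_*=A_\mC\bsig+\bz_0+\epsilon\tilde AM^{-1}\bq$. Let $\bx$ vanish outside $\mC\cup\mJ$, with
\[
\bx_\mJ=\epsilon\bw,\qquad \bx_\mC=\bsig+\epsilon(A_\mC^\top A_\mC)^{-1}\big(\tau\bsig-A_\mC^\top A_\mJ\bw\big),\qquad \bw=\bw(\tau).
\]
Its residual is $\bs r=\bz_0-\epsilon\tau\bz_\mC+\epsilon\tilde A(M^{-1}\bq-\bw)$, so that
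\[
A_\mC^\top\bs r=\lambda\bsig,\qquad A_\mJ^\top\bs r=\lambda\one-\epsilon(M\bw-\bq-\tau\bd).
\]
By optimality in \eqref{eq:QP}, the last bracket is non-negative and vanishes on the support of $\bw$. If $\epsilon$ is small, then for all $0\le\tau\le\tau_1$ we also have $\sgn(\bx_\mC)=\bsig$, $A_\mJ^\top\bs r\ge0$, and $|\langle\ba_i,\bs r\rangle|<\lambda$ for $i\notin\mC\cup\mJ$. Thus \eqref{eq:KKT} holds.
\end{proof}

\subsection{Doubling by weak correlations}
We now make \eqref{eq:QP} iterate a tent map. This device is familiar from depth separation for neural networks \cite{Tel}. Here $M$ must be symmetric, so each layer also acts back on the preceding one.

Let $|\mJ|=g=2\ell$, and group the coordinates into $\ell$ consecutive pairs. Let $D$ be the $g\times g$ matrix whose only non-zero $2\times2$ blocks are $D_{j+1,j}=\left(\begin{smallmatrix}4&-8\\4&-8\end{smallmatrix}\right)$, $1\le j<\ell$. For $0<\gamma\le1/100$, set
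\begin{equation}\label{eq:target}
M_\star:=I-\gamma(D+D^\top),\qquad \bd_\star:=(1,1,0,\dots,0)^\top .
\end{equation}
Since $\|D\|\le\sqrt{160}$, we have $\|M_\star-I\|\le26\gamma$.

\begin{lemma}[{\bf A criterion for long paths}]\label{lem:crit}
Suppose that the LASSO minimizers are unique for all $\bx_*$ supported in $\mC\cup\mJ$, that \eqref{eq:inactive} holds, and that for some $\alpha,\alpha'>0$,
\begin{equation}\label{eq:close}
\|M/\alpha-M_\star\|\le\gamma^\ell,\qquad |\bd/\alpha'-\bd_\star|_2\le\gamma^\ell .
\end{equation}
Then $L(A,\bx_*)\ge2^{\ell-1}$ for some $\bx_*$ supported in $\mC\cup\mJ$.
\end{lemma}

\begin{proof}
The factors $\alpha,\alpha'$ only re-scale $\bw$ and $\tau$ in \eqref{eq:QP}, so we take them equal to $1$. Let the $j$-th pair of $\bq$ be $-\gamma^{j-1}(1,2)$, and let $0\le\tau\le4$.

First consider the solution $\bw_\star$ of \eqref{eq:QP} with data $(M_\star,\bd_\star)$. It is continuous in $\tau$ and satisfies $\bw_\star=\big(\bq+\tau\bd_\star+\gamma(D+D^\top)\bw_\star\big)_+$. Writing its $j$-th pair as $\gamma^{j-1}(v_j,v_j')$, this reads
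\[
v_j=(s_j+4p_j)_+,\qquad v_j'=(s_j-1-8p_j)_+,
\]
where
\[
s_1=\tau-1,\qquad s_{j+1}=4v_j-8v_j'-1,\qquad p_j=\gamma^2(v_{j+1}+v_{j+1}'),\qquad p_\ell=0 .
\]
Let $f(s)=4s_+-8(s-1)_+-1$. Then $f\le3$ and $|s_{j+1}-f(s_j)|\le80p_j$. The largest of the $v_j,v_j'$, call it $V$, therefore satisfies $V\le3+168\gamma^2V$. Hence $V<3.1$, and
\[
|s_{j+1}-f(s_j)|\le1/20,\qquad |\bw_\star|_2\le5 .
\]

We claim that there are $2^{j-1}+1$ increasing values of $\tau$ at which $s_j$ is alternately $\le-1/2$ and $\ge5/2$. For $j=1$ take $\tau=0,4$. Given such points for $s_j$, we have $f(s_j)\le-1$, and so $s_{j+1}\le-1/2$, at each of them. Between two consecutive ones there is a point where $s_j=1$, and there $s_{j+1}\ge5/2$ because $f(1)=3$. This proves the claim. Since $v_\ell=(s_\ell)_+$, one coordinate of $\bw_\star$ is alternately $0$ and at least $\frac52\gamma^{\ell-1}$ at $2^{\ell-1}+1$ points.

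Now let $\bw$ solve \eqref{eq:QP} with data $(M,\bd)$. Adding the variational inequalities for $\bw$ and $\bw_\star$, and using $M\succeq I/2$, we get
\[
|\bw-\bw_\star|_2\le2\big(\|M-M_\star\|\,|\bw_\star|_2+\tau|\bd-\bd_\star|_2\big)\le18\gamma^\ell<\gamma^{\ell-1}.
\]
So the same coordinate of $\bw$ alternately rises and falls across $2^{\ell-1}$ consecutive intervals. It has at least that many affine pieces, and lemma \ref{lem:local} transfers them to the LASSO path.
\end{proof}

\subsection{Lower bounds for RIP and incoherent matrices}
Let $|\mC|=n\ge2$, $0<\theta\le1$ and $\kappa=\theta/n$. Let $H$ be the $n\times n$ matrix with unit diagonal and off-diagonal entries $-(1-\theta)/(n-1)$. It is positive definite and $H\one=\theta\one$. With the sign vector $\bb=\one-2\bd_\star$, define
\[
G:=\begin{pmatrix}H&\kappa\,\one\bb^\top\\ \kappa\,\bb\one^\top&(1-\kappa)M_\star+\kappa\,\bb\bb^\top\end{pmatrix}.
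\]
The Schur complement of $H$ is $(1-\kappa)M_\star$. So $G$ is positive definite with unit diagonal, and $A=G^{1/2}$ is invertible with normalized columns. For $\bsig=\one$, the quantities \eqref{eq:Md} are $M=(1-\kappa)M_\star$ and $\bd=\one-\bb=2\bd_\star$, and \eqref{eq:inactive} is void. By lemma \ref{lem:crit},
\[
L_{n+2\ell}(A)\ge2^{\ell-1}\qquad\text{for every } 0<\gamma\le1/100 .
\]

Take first $\theta=n/(2n-1)$. All off-diagonal entries of $G$ are then at most $1/(2n-1)+8\gamma$ in absolute value. Since $n>\frac12(1+1/\mu)$ means that $1/(2n-1)<\mu$, a small $\gamma$ gives theorem \ref{thm:main}(ii).

Take next $\theta=1$, $\ell=\lfloor\delta^2k/4\rfloor$ and $n=k-2\ell$; there is nothing to prove if $\ell=0$. Then $g/n\le\frac{16}{31}\delta^2$, and for small $\gamma$,
\[
\|G-I\|\le\sqrt{g/n}+g/n+26\gamma\le0.85\,\delta+26\gamma\le\delta .
\]
This proves the lower bound in theorem \ref{thm:main}(i).

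\begin{remark}[{\bf On the size of the examples}]
The direct sum of $A$ with any RIP matrix has the same path for the data $(\bx_*,\bs0)$. So the lower bound in (i) holds for every $N\ge k$ with $m=O(\delta^{-2}k\log(eN/k))$ rows. It does not rely on ties. The oscillation is expressed by finitely many strict inequalities, which survive small changes of $A$ and $\bx_*$.
\end{remark}

\section{Long paths of Gaussian matrices}\label{sec:gauss}

For a Gaussian matrix we cannot prescribe any correlations. We fix $\mJ$, and search among exponentially many pairs $(\mC,\bsig)$ for one that satisfies \eqref{eq:close}. The method is the second moment argument for random subset sums \cite{KKLO,Lue,BDHT}, which has also been used to find a prescribed network inside a random one \cite{PRNVP}. The new difficulty is that $M_\mC$ is not a sum over $\mC$.

\subsection{Hitting a prescribed matrix and a prescribed vector}
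Fix a $p\times g$ matrix $U$ with orthonormal columns. Take $hR$ independent standard Gaussian vectors in $\R^p$, arranged in $h$ groups of $R$. A \emph{transversal} $\mF$ consists of one vector from each group. Let $P_\mF$ be the projection onto its span, and put $B_\mF=U^\top P_\mF U$.

\begin{lemma}[{\bf Choice of the columns}]\label{lem:matrix}
Let $g\ge2$, $h\ge3g^2$, $p\ge2h$ and $s=(h-g-1)/(p-g-1)$. Let $\mathcal B$ be a spectral norm ball of symmetric matrices, of radius $\eta$, contained in $\{(1-1/g)sI\preceq S\preceq sI\}$. Then
\[
\PP\big(B_\mF\notin\mathcal B\text{ for every }\mF\big)\le e^{3h/R}-1+(64/R)^{h/2}\eta^{-g^2}.
\]
\end{lemma}

\begin{proof}
Put $a_x=(h-x-g-1)/2$ and $b_x=(p-x-g-1)/2$, so that $s=a_0/b_0$. The matrix $B_\mF$ has the multivariate beta distribution \cite[\S3.3]{Mui}, with density
\[
f_0(S)=c_0\det(S)^{a_0}\det(I-S)^{(p-h-g-1)/2},\qquad 0\prec S\prec I,
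\]
where
\[
c_x:=\frac{\Gamma_g(\frac{p-x}2)}{\Gamma_g(\frac{h-x}2)\Gamma_g(\frac{p-h}2)},\qquad \Gamma_g(y)=\pi^{g(g-1)/4}\prod_{i=0}^{g-1}\Gamma\big(y-\tfrac i2\big).
\]

We first bound $\pi_0:=\PP(B_\mF\in\mathcal B)$ from below. The maximum of $f_0$ is attained at $s^*I$, where $s^*=(h-g-1)/(p-2g-2)$. Matrices in $\mathcal B$ have their spectrum in $[(1-1/g)^2s^*,s^*]$. Since $(1-1/g)^g\ge1/4$, it follows that $f_0\ge4^{-h}\max f_0$ on $\mathcal B$. The support of $f_0$ is a spectral norm ball of radius $1/2$ in a space of dimension at most $g^2$. Comparing volumes, we get
\begin{equation}\label{eq:pi0}
\pi_0\ge4^{-h}\eta^{g^2}.
\end{equation}

Next, condition on $j\le h/2$ of the vectors of $\mF$. Let $P$ be the projection onto their span, and let $B=U^\top PU$. Then $I-B_\mF=(I-B)^{1/2}(I-B')(I-B)^{1/2}$, where $B'$ has the beta distribution above with $(h-j,p-j)$ in place of $(h,p)$. This congruence has Jacobian $\det(I-B)^{(g+1)/2}$. So the conditional density of $B_\mF$ is
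\[
f_j(S)=c_j\det(S-B)^{a_j}\det(I-S)^{(p-h-g-1)/2}\det(I-B)^{-b_j},\qquad B\prec S\prec I .
\]
We claim that, whatever the value of $B$,
\begin{equation}\label{eq:ratio}
f_j(S)\le4^jf_0(S)\qquad\text{for } S\in\mathcal B .
\end{equation}
We may assume $B\prec S$ and write $B=S^{1/2}XS^{1/2}$ with $0\preceq X\prec I$. As $S\preceq sI$, we have $\det(I-B)=\det(I-X^{1/2}SX^{1/2})\ge\det(I-sX)$. Therefore
\[
\frac{f_j(S)}{f_0(S)}\le\frac{c_j}{c_0}\det(S)^{-j/2}e^{g\psi(j)},\qquad
\psi(x):=\max_{0\le\xi<1}\big\{a_x\log(1-\xi)-b_x\log(1-s\xi)\big\}.
\]
In the variable $y=s(1-\xi)/(1-s\xi)\in(0,s]$, the expression in braces equals
\[
a_x\log\frac ys+\frac{p-h}2\log\frac{1-y}{1-s}.
\]
It is maximal at $y=a_x/b_x\le s$. Hence $\psi(0)=0$ and $\psi'(x)=\frac12\log(sb_x/a_x)$. Also, $(\log\Gamma)''(y)\ge1/y$ implies $\frac d{dx}\log c_x\le\frac g2\log\frac{h-x}{p-x}$. Together with $\det S\ge((1-1/g)s)^g$, this gives
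\[
\log\frac{f_j(S)}{f_0(S)}\le\frac g2\int_0^j\log\Big(\frac{h-x}{h-x-g-1}\cdot\frac{p-x-g-1}{p-x}\cdot\frac1{1-1/g}\Big)dx .
\]
Since $h-x\ge g(g+1)$, the product inside the logarithm is at most $(1-1/g)^{-2}$, and \eqref{eq:ratio} follows.

Let $Z$ count the transversals with $B_\mF\in\mathcal B$. Two transversals with $j$ common vectors are both counted with probability at most $4^j\pi_0^2$ if $j\le h/2$, and at most $\pi_0$ in any case. For a uniformly random pair, $j$ is binomial with parameters $h$ and $1/R$. Thus
\[
\frac{\E Z^2}{(\E Z)^2}\le\Big(1+\frac3R\Big)^h+\frac{2^hR^{-h/2}}{\pi_0},
\]
and we conclude by \eqref{eq:pi0} and Chebyshev's inequality.
\end{proof}

\begin{lemma}[{\bf Choice of the signs}]\label{lem:signs}
For every $\varepsilon>0$ there is $c_2>0$ with the following property. Let $n$ be even, and let $Y\in\R^{g\times n}$ have independent $\mathcal N(0,\Sigma)$ rows, where $\frac12I\preceq\Sigma\preceq2I$. If $|\bb|_2\le c_2n$, $0<\eta\le1$ and $g^2+g\log(1/\eta)\le c_2n$, then with probability at least $1-\varepsilon$ some $\bsig\in\{\pm1\}^n$ satisfies $|Y\bsig-\bb|_2\le\eta$.
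\end{lemma}

\begin{proof}
By rotation invariance, assume $\bb=(b,0,\dots,0)^\top$ with $b\ge0$. Put $q=n/2$. Since $\Sigma\succeq\frac12I$, we may write $Y=(Y_1,\ Y_2+G/\sqrt2)$. Here $G$ is a standard Gaussian $g\times q$ matrix independent of $(Y_1,Y_2)$, and the rows of $(Y_1,Y_2)$ are independent centered Gaussian vectors with covariance at most $2I$.

The first half of the signs provides a rough approximation. Let $\bv$ be the first row of $Y_1$. The norm $|\bv|_1$ has mean at least $q/\sqrt\pi$ and, by the Gaussian Poincar\'e inequality, variance at most $2q$. So $|\bv|_1\ge b$ with probability at least $1-\varepsilon/4$ if $c_2$ is small. In that case, flipping the entries of $\sgn(\bv)$ one at a time, we find $\bsig'$, depending on $\bv$ only, with $|\langle\bv,\bsig'\rangle-b|\le2|\bv|_2$. The other rows are independent of $\bsig'$. Hence $|Y_1\bsig'-\bb|_2^2$, restricted to this event, has mean at most $8gq$. Also $\E\|Y_2\|_F^2\le2gq$, and at least half of the vectors $\bs\tau\in\{\pm1\}^q$ satisfy $|Y_2\bs\tau|_2^2\le2\|Y_2\|_F^2$. Let $\Omega$ be the set of these vectors. With probability at least $1-\varepsilon/2$, the points
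\[
\bx_{\bs\tau}:=\sqrt{2/q}\,(\bb-Y_1\bsig'-Y_2\bs\tau),\qquad\bs\tau\in\Omega,
\]
then satisfy $(|\bx_{\bs\tau}|_2+1)^2\le Kg$, where $K\ge1$ depends only on $\varepsilon$. Fix such $Y_1,Y_2$.

It suffices that one of the events $\mathcal A_{\bs\tau}=\{|G\bs\tau/\sqrt q-\bx_{\bs\tau}|_2\le\eta/\sqrt q\}$ occur. The vector $G\bs\tau/\sqrt q$ is standard Gaussian, so $\PP(\mathcal A_{\bs\tau})\ge e^{-Kg}(\eta/n)^g$. Two such vectors have correlation $\rho=\langle\bs\tau,\bs\tau'\rangle/q$. If $|\rho|\le1/2$, the ratio of their joint density to the product of their densities, at points with $|\bx|_2^2,|\bx'|_2^2\le Kg$, is at most
\[
(1-\rho^2)^{-g/2}\exp\Big(\frac{|\rho|\,|\bx|_2|\bx'|_2}{1-\rho^2}\Big)\le e^{2Kg|\rho|}.
\]
Let $Z$ be the average over $\Omega$ of $\mathbf 1_{\mathcal A_{\bs\tau}}/\PP(\mathcal A_{\bs\tau})$. Then $\E Z=1$ and
\[
\operatorname{Var}Z\le4\,\E\big(e^{2Kg|\rho|}-1\big)+4\,\PP(|\rho|>1/2)\,e^{Kg}(n/\eta)^g,
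\]
where now $\rho$ is an average of $q$ independent random signs. By Hoeffding's inequality, $\PP(|\rho|>x)\le2e^{-qx^2/2}$. So both terms tend to zero with $c_2$, and Chebyshev's inequality completes the proof.
\end{proof}

\subsection{The lower bound for Gaussian matrices}
We prove the lower bound in theorem \ref{thm:main}(iii). Given $\varepsilon$, we choose $c_1\le1/4$ small, then $c$ much smaller, and $C$ large. Put $\ell=\lfloor c\Lambda\rfloor$. We may assume $\ell\ge1$, which makes $k$ large and $m\le k^2$. Set
\[
g=2\ell,\quad n=2\lfloor k/8\rfloor,\quad h=\big\lfloor c_1\min\{k,\sqrt N\}\big\rfloor,\quad R=\lfloor\sqrt N\rfloor,\quad \gamma=\frac1m,\quad \eta=\frac{\gamma^\ell}8 .
\]
By the definition of $\Lambda$, the three ratios
\begin{equation}\label{eq:small}
g\sqrt m/n,\qquad g^3/h,\qquad g^2\log m/n
\end{equation}
are as small as we wish once $c$ is small.

Reserve disjoint sets of columns: $\mJ$ of size $g$, $\mC_0$ of size $n$, a first pool of size $n$, and a second pool of size $hR$. The set $\mC$ will consist of $\mC_0$, part of the first pool, and a transversal of the second. Thus $|\mC\cup\mJ|\le k$.

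Let $\mathcal R$ be the event $\delta_{4k}(A/\sqrt m)\le1/4$. By \eqref{eq:gaussRIP}, it fails with probability at most $\varepsilon/5$. On $\mathcal R$, minimizers are unique by lemma \ref{lem:sparse}, and all Gram matrices and Schur complements below have their spectrum in $[m/2,2m]$. We never condition on $\mathcal R$. Instead we show, for each of four steps, that with probability at most $\varepsilon/5$ it is the first to fail while $\mathcal R$ holds.

\smallskip\noindent{\bf Step 1: making $M$ nearly scalar}. Start with $\mC=\mC_0$ and inspect the first pool in order. Let $E$ be the traceless part of the current $M=M_\mC$. We stop with failure if the spectrum of $M$ is not in $[m/2,2m]$, and otherwise with success if $\|E\|_F\le400g^2$. If neither happens, take the next column $\ba$ and let
\[
\bv=A_\mJ^\top\frac{(I-P_\mC)\ba}{|(I-P_\mC)\ba|_2}.
\]
Adding $\ba$ to $\mC$ replaces $M$ by $M-\bv\bv^\top$. We add it exactly when $\bv^\top E\bv>0$. The new traceless part $E'$ satisfies
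\[
\|E'\|_F^2\le\|E\|_F^2-2(\bv^\top E\bv)_++|\bv|_2^4 .
\]

Given the past, $\bv$ is distributed as $M^{1/2}$ applied to the first $g$ coordinates of a uniform unit vector in $\R^p$, where $p=m-|\mC|\in[m/2,m]$. Hence $\E|\bv|_2^4\le32g^2$. The matrix $H=M^{1/2}EM^{1/2}$ has $\tr H=\|E\|_F^2\ge0$ and $\|H\|_F\ge\frac m2\|E\|_F$. For a standard Gaussian vector $\bs\xi$, the centered variable $Q=\bs\xi^\top H\bs\xi-\tr H$ has $\E Q^2=2\|H\|_F^2$ and $\E Q^4\le15(\E Q^2)^2$. H\"older's inequality gives $\E Q_+=\frac12\E|Q|\ge\|H\|_F/6$. Therefore
\[
\E(\bv^\top E\bv)_+=\frac1p\,\E(\bs\xi^\top H\bs\xi)_+\ge\frac1p\,\E Q_+\ge\frac{\|E\|_F}{12}.
\]
As long as $\|E\|_F>400g^2$, we obtain $\E\|E'\|_F^2\le\|E\|_F^2-\|E\|_F/12$, and so $\E\|E'\|_F\le\|E\|_F-1/24$. Initially $M$ is a Wishart matrix and $\E\|E\|_F\le\sqrt{g(g+1)m}$. By optional stopping, the expected number of inspected columns is at most $30g\sqrt m$. So the pool runs out with probability at most $30g\sqrt m/n\le\varepsilon/5$.

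On success, denote the resulting $M_\mC$ by $W$. Its spectrum lies in $[m/2,2m]$, and $\|W-wI\|\le400g^2$ with $w=\tr W/g$.

\smallskip\noindent{\bf Step 2: tuning $M$}. Write $(I-P_\mC)A_\mJ=UW^{1/2}$, and project the second pool onto the range of $I-P_\mC$, which has dimension $p=m-|\mC|$. We are in the setting of lemma \ref{lem:matrix}, with $h/(2m)\le s\le1/2$, and
\[
M_{\mC\cup\mF}=W^{1/2}(I-B_\mF)W^{1/2}.
\]
Put $\alpha=w\big(1-s+\frac s{2g}\big)\ge m/4$ and $S_0=I-\alpha W^{-1/2}M_\star W^{-1/2}$. Since $\|M_\star-I\|\le26/m$,
\[
\Big\|S_0-\Big(1-\frac1{2g}\Big)sI\Big\|\le\|W^{-1}\|\,\|wM_\star-W\|=O(g^2/m).
\]
By \eqref{eq:small}, both this quantity and $\eta$ are at most $s/(4g)$. So the ball of radius $\eta$ around $S_0$ is admissible in lemma \ref{lem:matrix}. Since $h/R\le2c_1$, $R/64\ge m^{1/4}$ and $1/\eta\le m^g$, every transversal misses the ball with probability at most
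\[
e^{6c_1}-1+m^{g^3-h/8}\le\varepsilon/5 .
\]
Add to $\mC$ the \emph{first} transversal, in a fixed order, which hits the ball. Then
\[
\|M/\alpha-M_\star\|\le\|W\|\,\eta/\alpha\le\gamma^\ell .
\]

\smallskip\noindent{\bf Step 3: tuning $\bd$}. Let $A_0=A_{\mC_0}$ and $A_1=A_{\mC\setminus\mC_0}$. Split each column outside $\mC_0$ as $\ba=\ba'+\ba''$, where $\ba'=P_{\mC_0}\ba$. Steps 1 and 2 used only $A_0$ and the components $\ba''$. Condition on these. The components $\ba'$ are still independent standard Gaussian vectors in the range of $A_0$. For $\bsig=(\bsig_0,\bsig_1)$, solving $A_\mC^\top\bz_\mC=\bsig$ first in that range and then in its orthogonal complement gives
\[
A_\mJ^\top\bz_\mC=T\bsig_1+\big(A_\mJ'^{\top}-TA_1'^{\top}\big)A_0(A_0^\top A_0)^{-1}\bsig_0,\qquad
T:=A_\mJ''^{\top}A_1''\big(A_1''^{\top}A_1''\big)^{-1}.
\]
The matrix $(I+TT^\top)^{-1/2}(I,\,-T)$ has orthonormal rows. Consequently
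\[
\bd=\one-T\bsig_1-m^{-1/2}(I+TT^\top)^{1/2}Y\bsig_0,
\]
where $Y$ has independent $\mathcal N(0,\Sigma)$ rows and $\Sigma=m(A_0^\top A_0)^{-1}$.

The bounds $\frac12I\preceq\Sigma\preceq2I$ and $\|T\|\le2$ hold on $\mathcal R$ and involve only the conditioned variables, so we may assume them. By averaging, some $\bsig_1$ has $|T\bsig_1|_2\le\|T\|_F\le2\sqrt g$. The vector
\[
\bb=\sqrt m\,(I+TT^\top)^{-1/2}(\one-\bd_\star-T\bsig_1)
\]
then has norm at most $3\sqrt{gm}$. By \eqref{eq:small} and lemma \ref{lem:signs}, with probability at least $1-\varepsilon/5$ some $\bsig_0$ satisfies $|Y\bsig_0-\bb|_2\le\eta$. For these signs $|\bd-\bd_\star|_2\le\sqrt{5/m}\,\eta\le\gamma^\ell$. Let $\bsig$ be the first sign vector, in a fixed order, for which $|\bd-\bd_\star|_2\le\gamma^\ell$.

\smallskip\noindent{\bf Step 4: the remaining columns}. It remains to verify \eqref{eq:inactive}. On $\mathcal R$ we have $|\bz_0|_2^2\le2k/m$. For $i\notin\mJ\cup\mC_0$, repeat the construction with column $i$ barred: it is rejected without inspection in Step 1, and transversals containing it are ignored in Step 2. Let $\bz_0^{(i)}$ be the outcome, set to $\bs0$ if the construction fails or if its squared norm exceeds $2k/m$. This vector is independent of $\ba_i$.

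Barring a column which was not selected changes none of our choices. So if $\mathcal R$ holds, Steps 1--3 succeed and $i\notin\mC$, then $\bz_0=\bz_0^{(i)}$. The probability that \eqref{eq:inactive} fails in this situation is at most
\[
\sum_i\PP\big(|\langle\ba_i,\bz_0^{(i)}\rangle|\ge1\big)\le2Ne^{-m/(4k)}\le\varepsilon/5 .
\]

With probability at least $1-\varepsilon$, all the assumptions of lemma \ref{lem:crit} hold, and $L_k(A)\ge2^{\ell-1}\ge\frac142^{c\Lambda}$. \qed

\section{Upper bounds}\label{sec:upper}

\subsection{The worst-case bound}
We prove the upper bound in theorem \ref{thm:main}(i). Combined with \eqref{eq:gaussRIP}, it also gives the upper bound in (iii), since $L_k$ is unchanged when $A$ is multiplied by a scalar. Let $\delta_{4k}(A)\le\delta\le1/4$, and put
\[
r:=3\delta^2k<k/4,\qquad \bs\phi:=(A^\top A-I)\be,\qquad \bs\xi:=\bu+\bs\nu=t\bx_*+\bs\phi .
\]
The vectors $\be$ and $\dot\be$ are $3k$-sparse. So the RIP, \eqref{eq:zdot} and lemma \ref{lem:sparse} give
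\begin{equation}\label{eq:phi}
|\bs\phi_\mQ|_2^2\le r,\qquad |\dot{\bs\phi}_\mQ|_2^2\le\tfrac43\delta^2|\dot\bz|_2^2\le r/t^2\qquad\text{for all }|\mQ|\le k .
\end{equation}
In particular, at any given time at most $4r$ indices have $|\phi_i|\ge1/2$.

By \eqref{eq:KKT}, $u_i\ne0$ exactly when $|\xi_i|>1$. Call $i$ \emph{critical} at time $t$ if $|\xi_i(t)|=1$. For an interval $\mathcal I$, let $\mJ(\mathcal I)$ be the set of indices which are critical somewhere in $\mathcal I$. The other entries of $\sgn(\bu)$ are constant on $\mathcal I$. Call $\mathcal I$ \emph{light} if it is a point or if $|\mJ(\mathcal I)|\le29r$, and \emph{heavy} otherwise. A light interval carries at most $3^{29r}\le2^{140\delta^2k}$ sign patterns. It therefore suffices to cover $(0,\infty)$ by $O(k^4)$ light intervals.

\smallskip\noindent{\bf Reduction to a window}. Using lemma \ref{lem:arc}, cut $(0,\infty)$ at $O(k)$ points so that $\bz$ travels a distance at most $0.1$ on each part. Cut also at $0.4/|x_{*i}|$ and $1.6/|x_{*i}|$ for all $i\in\supp(\bx_*)$. This produces $O(k)$ \emph{windows}, closed in $(0,\infty)$. On a window each $\phi_i$ varies by less than $0.1$, and each $\nu_i$ by less than $0.2$.

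Fix a window $\mathcal I_0$ and a reference time in it. Call $i\in\mJ(\mathcal I_0)$ \emph{slow} if $|\phi_i|\ge1/2$ at that time, and \emph{fast} otherwise. There are at most $4r$ slow indices, so we may assume that a fast one exists. A fast index has $0.4<t|x_{*i}|<1.6$ at a critical time, and hence $0.4\le t|x_{*i}|\le1.6$ throughout $\mathcal I_0$. Thus $\mathcal I_0$ is compact, there are at most $k$ fast indices, and $|\mJ(\mathcal I_0)|\le2k$. Re-scale $t$ and $\bx_*$ so that $\mathcal I_0$ begins at $t=1$.

For $i\in\mJ(\mathcal I_0)$, the sign of $\nu_i$ is constant on $\mathcal I_0$. Changing the signs of $\ba_i$ and $x_{*i}$, we take it positive. Put $\zeta_i=\xi_i-1$. Then $u_i=(\zeta_i)_+$, and $i$ is critical exactly when $\zeta_i=0$. Evaluating $\xi_i$ at a critical time gives $|x_{*i}|\le1+\sqrt r$. In summary, on $\mathcal I_0$,
\begin{equation}\label{eq:speeds}
\dot\zeta_i=x_{*i}+\dot\phi_i,\qquad |\dot\zeta_i|\le2\sqrt k,\qquad |x_{*i}|\ge0.4\ \text{ for fast } i,\qquad \sum_{i\ \rm fast}\dot\phi_i^2\le r .
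\end{equation}

\begin{lemma}[{\bf Cutting an interval}]\label{lem:cut}
Every closed interval $\mathcal I\subset\mathcal I_0$ of positive length can be cut, at a point of its middle half, into closed intervals $\mathcal I',\mathcal I''$ with $|\mJ(\mathcal I')\cap\mJ(\mathcal I'')|\le17r$.
\end{lemma}

\begin{proof}
For a fast $i\in\mJ(\mathcal I)$, let $t_i\le t_i'$ be its first and last critical times in $\mathcal I$. Then $\int_{t_i}^{t_i'}\dot\phi_i\,dt=-(t_i'-t_i)x_{*i}$, and Cauchy--Schwarz gives $0.16(t_i'-t_i)\le\int_{\mathcal I}\dot\phi_i^2\,dt$. By \eqref{eq:speeds}, the intervals $[t_i,t_i']$ have total length at most $6.25\,r|\mathcal I|$. Some point of the middle half of $\mathcal I$ lies in at most $12.5\,r$ of them. Cut there, and add the slow indices to the count.
\end{proof}

\begin{lemma}[{\bf The core of an interval}]\label{lem:core}
Every closed heavy interval $\mathcal I\subset\mathcal I_0$ contains a closed interval $\mathcal I^\circ$ such that the components of $\mathcal I\setminus\mathcal I^\circ$ are light, and every subinterval $\mathcal I'$ of $\mathcal I$ with $|\mathcal I'|<|\mathcal I^\circ|/(90k)$ has $\mJ(\mathcal I')\ne\mJ(\mathcal I)$.
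\end{lemma}

\begin{proof}
Let $\mJ=\mJ(\mathcal I)$ and $\bzeta=(\zeta_i)_{i\in\mJ}$. The part $\mC$ of the support outside $\mJ$, and its signs, are constant on $\mathcal I$. In the notation \eqref{eq:Md}, we have $\bz=\bz_\mC+(I-P_\mC)(t\by-A_\mJ\bu_\mJ)$. Hence
\[
\Phi(\bzeta):=\bzeta+(M-I)\bzeta_+=M\bu_\mJ+\bs\nu_\mJ-\one
\]
is an affine function of $t$ on all of $\mathcal I$. The map $\Phi$ is positively homogeneous. Since $|\mC\cup\mJ|\le4k$, we have $\|M-I\|\le1/4$, so $\Phi$ changes distances by a factor between $3/4$ and $5/4$.

Let $\Delta=|\bzeta(t_1)|_2$ be the minimum of $|\bzeta|_2$ on $\mathcal I$, and put $\mathcal I^\circ=\mathcal I\cap[t_1-15\Delta,t_1+15\Delta]$. Let $t_2\ne t_1$ be an endpoint of $\mathcal I$, and let $t=t_1+\theta(t_2-t_1)$ with $0\le\theta\le1$. Then
\[
\Phi(\bzeta(t))-\Phi(\theta\bzeta(t_2))=(1-\theta)\Phi(\bzeta(t_1)),
\]
so $|\bzeta(t)-\theta\bzeta(t_2)|_2\le\frac53\Delta$. In terms of the mean velocity $\bv=(\bzeta(t_2)-\bzeta(t_1))/(t_2-t_1)$, this gives
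\[
|\bzeta(t)-(t-t_1)\bv|_2\le3\Delta .
\]
An index with $|v_i|\ge0.2$ is therefore not critical at such a $t$ outside $\mathcal I^\circ$. By \eqref{eq:speeds}, $\sum_{i\ \rm fast}(v_i-x_{*i})^2\le r$, so at most $25r$ fast indices have $|v_i|<0.2$. With the $4r$ slow ones, this shows that each component of $\mathcal I\setminus\mathcal I^\circ$ is light.

Finally, if $\mJ(\mathcal I')=\mJ$, then every $\zeta_i$ vanishes somewhere in $\mathcal I'$. By \eqref{eq:speeds}, $\Delta\le\sqrt{2k}\cdot2\sqrt k\,|\mathcal I'|$, and thus $|\mathcal I^\circ|\le30\Delta\le90k|\mathcal I'|$.
\end{proof}

We now subdivide $\mathcal I_0$ in rounds, setting light intervals aside as they appear. A round first replaces each heavy interval by its core. It then cuts all heavy intervals by lemma \ref{lem:cut}, and repeats this $\lceil\log_{4/3}(91k)\rceil$ times. By lemma \ref{lem:core}, each round lowers the maximum of $|\mJ(\mathcal I)|$ over the heavy intervals. So none is left after $2k$ rounds.

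To count the intervals, let $\Psi(\mathcal I)=\big(|\mJ(\mathcal I)|-\lfloor29r\rfloor\big)_+$. It does not increase when we pass to a subinterval. A cut gives $\Psi(\mathcal I')+\Psi(\mathcal I'')\le\Psi(\mathcal I)$: this follows from lemma \ref{lem:cut} if both terms on the left are positive, and from monotonicity otherwise. Heavy intervals have $\Psi\ge1$, so there are never more than $2k$ of them. Each round therefore sets aside $O(k\log2k)$ light intervals. Summing over rounds and windows, we get $O(k^3\log2k)$ light intervals, and we have proved the following.

\begin{theorem}[{\bf Length bound}]
If $\delta_{4k}(A)\le\delta\le1/4$, then $L_k(A)\le Ck^3\log(2k)\,2^{140\delta^2k}$.
\end{theorem}

\subsection{Random weights}\label{sec:weights}
It remains to prove theorem \ref{thm:main}(iv). The weights are the right-hand sides of the constraints on $\bz$. Perturbing right-hand sides by exponential variables is an idea of Kelner and Spielman \cite{KS} for the simplex method. Conditioning on all columns but one and counting level crossings is used for the LASSO in \cite{Sha}.

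Let $\mK=\supp(\bx_*)$, and consider the events
\[
\mathcal E=\{|\bs X_\mK|_2\le9\sqrt k\},\qquad \mathcal E'=\{|\bs X_\mK|_2\le10\sqrt k\}.
\]
By Markov's inequality, $\PP(\mathcal E)\ge1-2/81$. Lemmas \ref{lem:sparse} and \ref{lem:arc} apply on $\mathcal E'$. In particular, the path is then unique and tends to $\bx_*$. Let $L$ be its length.

For each $i$, let $\bz^{(i)}(t)$ be the re-scaled residual of the problem with the same $\by$ and with column $i$ removed, and let $F_i=|\langle\ba_i,\bz^{(i)}\rangle|$. As the projection of $t\by$ onto a polyhedron, $\bz^{(i)}$ is continuous and piecewise affine. It does not depend on $\omega_i$. By \eqref{eq:KKT}, on $\mathcal E'$ we have $u_i(t)=0$ if and only if $F_i(t)\le\omega_i$, and in that case $|\nu_i(t)|=F_i(t)$. So the sign pattern can change only when $F_i(t)=\omega_i$ for some $i$, and
\[
L\le\sum_iL^{(i)},\qquad L^{(i)}:=\#\{t:F_i(t)=\omega_i\}.
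\]

The density $f$ of $\omega_i$ vanishes below $1$ and satisfies $f(s)\le800\,\PP(s<\omega_i<s+1/500)$ for $s\ge1$. Fix the other weights, and let $\chi(s)$ be the indicator that $\mathcal E$ holds when $\omega_i=s$. By a change of variables,
\[
\E_{\omega_i}\big[\mathbf 1_{\mathcal E}L^{(i)}\big]=\int_0^\infty\chi(F_i)f(F_i)|\dot F_i|\,dt
\le800\,\E_{\omega_i}\Big[\mathbf 1_{\mathcal E'}\int_0^\infty\mathbf 1\{|\nu_i|\ge1\}\,|\dot\nu_i|\,dt\Big].
\]
Indeed, if $\chi(F_i(t))=1$ and $F_i(t)<\omega_i<F_i(t)+1/500$, then $\mathcal E'$ holds and $|\nu_i|=F_i$ near $t$. On $\mathcal E'$, fewer than $2k$ indices have $|\nu_i|\ge1$ at any time. By Cauchy--Schwarz and the RIP, their speeds $|\dot\nu_i|$ add up to at most $\sqrt{2.5k}\,|\dot\bz|_2$. Summing over $i$ and using lemma \ref{lem:arc}, we find
\[
\E[\mathbf 1_{\mathcal E}L]\le800\sqrt{2.5k}\cdot3k\le3800\,k^{3/2}.
\]
Markov's inequality now completes the proof of theorem \ref{thm:main}. \qed

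\end{document}
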